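# Proof of symmetry protected topological order in quantum link ladders and lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the massless spin-1/2 U(1) quantum link ladder has a gapped symmetry protected topological (SPT) phase, for which the evidence has so far been numerical. The Hamiltonian contains only gauge-invariant fermion hopping, modulated with period two along the legs. For strong modulation we determine the phase boundaries exactly, and prove that charge conjugation is spontaneously broken beyond them. The same hidden order exists on two-dimensional lattices of any width. Finally, for arbitrary hoppings, we map the massless model on trivalent lattices exactly onto the vortex-free sector of the spin-1 Kitaev model.

---

Quantum link models (QLMs) realize continuous gauge symmetries with finite-dimensional link variables [1]. Cardarelli, Greschner and Santos found numerically that the massless spin-1/2 U(1) quantum link ladder (QLL) hosts an SPT phase between two ordered phases [2]. Its signatures are a doubly degenerate entanglement spectrum, a topological order parameter $\mathcal O_T=-1$, finite string order and vanishing parity order. They asked whether similar phases and edge string order occur in two-dimensional lattices.

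Later simulations examined disorder on the ladder [3] and found disordered regimes on the square lattice [4,5]. With three or four legs, however, the entanglement degeneracy is lost and parity order survives on the inner legs [4]. To our knowledge, the existence of the SPT phase has not been proved in any geometry.

In this Letter we prove it for a dimerized QLL and for two-dimensional lattices of any width. The gap bounds do not depend on the system size, and no plaquette term is added. Our gap proofs require strong dimerization and do not cover the uniform ladder of Ref. [2]. The Proposition and Theorem 3 below do cover it.

*Model.—* Each site $v$ of a bipartite lattice carries a fermion $\Psi_v$. Each dynamical link $l=(v,w)$ carries a spin 1/2, drawn as an arrow, with $\sigma^z_{vw}=+1$ when it points from $v$ to $w$. The massless Hamiltonian of Ref. [2], with link-dependent amplitudes, is

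$$H=-\sum_l J_lh_l,\qquad h_l=\Psi_v^\dagger\sigma^+_{vw}\Psi_w+\mathrm{H.c.}\tag{1}$$

A fermion thus hops along an arrow and reverses it.

Every site has three dynamical links, except for end sites, which have one. The other links are frozen. Like the boundary spins of Ref. [2], they carry a net flux 1/2 out of each A site and into each B site. Gauss' law for staggered fermions then takes the same form on both sublattices:

$$G_v=\tfrac12\sum_w\sigma^z_{vw}-n_v+\tfrac12=0 .\tag{2}$$

States obeying Eq. (2) are called physical.

We use the two symmetries of Ref. [2]:

- Charge conjugation $\mathcal C$ reverses all arrows and sends $\Psi_v\to\pm\Psi_v^\dagger$, with the upper sign on A and the lower sign on B.
- $\mathcal R$ applies $(-1)^{n_v}$ on A sites and $\sigma^z$ on all links.

*Hidden order.—* We first reduce the SPT signatures to a single property of the ground state. Consider a path of dynamical links, and let $\sigma_i=\pm1$ be the direction, relative to the path, of the arrow between sites $i$ and $i+1$. The site magnetization of Ref. [2] is $S_i=(-1)^i(\sigma_{i-1}+\sigma_i)/2$. The parity and string correlators are

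$$\mathcal O_P=\langle e^{i\pi\sum_{k<i<j}S_i}\rangle,\qquad \mathcal O_S=\langle S_k\,e^{i\pi\sum_{k<i<j}S_i}S_j\rangle .$$

Call a bipartition *simple* if, for some site $w$, one link $\ell$ of $w$ lies on one side while $\Psi_w$ and the other links of $w$ lie on the other. Every cut between two rungs is simple.

**Proposition.** *Let a physical pure state be $\mathcal C$-invariant.*

*(i) Across any simple cut, all entanglement levels have even multiplicity.*

*(ii) On a ladder, with both cut links assigned to the left half, $\mathcal O_T=-1$.*

*(iii) On any path, $\mathcal O_P=\pm\langle\sigma_k\sigma_{j-1}\rangle$ and $\mathcal O_S=-\langle S_k^2S_j^2\rangle$.*

*Proof.* (i) By Eq. (2), $(-1)^{n_w}\prod_{l\ni w}\sigma^z_l$ is constant. So $\sigma^z_\ell$ acts on the state like an operator from the other side, and it commutes with the reduced density matrix. The restriction $\mathcal U_{\mathcal C}$ of $\mathcal C$ also commutes with that matrix, and it anticommutes with $\sigma_\ell^z$.

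(ii) $\mathcal O_T$ is the normalized trace of $\mathcal U_{\mathcal C}\mathcal U_{\mathcal R}\mathcal U_{\mathcal C}^\dagger\mathcal U_{\mathcal R}^\dagger$ on the left Schmidt vectors [6]. Multiply the constraints used in (i) over all left A sites. This covers every left link once, except the cut link $\ell$ whose A end lies on the right. Hence $\mathcal U_{\mathcal R}=\pm\sigma^z_\ell$ on these vectors.

(iii) Since $e^{i\pi S_i}=-\sigma_{i-1}\sigma_i$, the string telescopes. Then use $S_k\sigma_k=(-1)^kS_k^2$ and $\sigma_{j-1}S_j=(-1)^jS_j^2$. ∎

Related mechanisms are known in $\mathbb Z_2$ gauge theory [7,8]. The sign of $\mathcal O_T$ refers to the stated choice of unit cell. The degeneracy does not depend on that choice, and it excludes any symmetric gauge-invariant deformation to a product over rungs. What remains to be shown is that Eq. (1) has a *gapped, $\mathcal C$-invariant* ground state.

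*QLL.—* Take rungs $0,\dots,2L+1$, with the first and last rung frozen. The leg links between rungs $2p$ and $2p+1$ have hopping $J_s=1$, and we call each of them, with its two sites, a *dimer*. The remaining dynamical links form $L$ disjoint *squares*, with weak hoppings

$$J_x=\varepsilon\ \ \text{(legs)},\qquad J_y=\varepsilon\sqrt r\ \ \text{(rungs)} .$$

At $\varepsilon=0$, each dimer holds one delocalized fermion, and Gauss' law forces the arrows to circulate around each square. The sense of circulation is a pseudospin $\tau^z_p=\pm1$. The degeneracy is first lifted by a term $\varepsilon^4H_4$, where (Sec. I of the Supplementary Material)

$$H_4=\Gamma\sum_p\tau^x_p-g\sum_p\tau^z_p\tau^z_{p+1},\qquad \Gamma=\frac r{32},\qquad g=\frac{7-14r+9r^2}{96}.\tag{3}$$

One has $\Gamma>g$ exactly when

$$r_-<r<r_+,\qquad r_\pm=\frac{17\pm\sqrt{37}}{18},\tag{4}$$

that is, for $0.779\lesssim J_y/J_x\lesssim1.132$.

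*SPT phase.—* Equation (3) alone proves nothing about long ladders, because its energy scale lies far below the couplings to the discarded states. The following theorem controls all orders.

**Theorem 1.** *Fix $r>0$ with $r\ne r_\pm$. There are $\varepsilon_0,\eta>0$, independent of $L$, such that the following holds for $0<\varepsilon<\varepsilon_0$.*

*(a) If $r_-<r<r_+$, then $H$ has a unique physical ground state, with gap at least*

$$\varepsilon^4\,\frac{17r-7-9r^2}{96}.$$

*This state is $\mathcal C$-invariant, and its correlations decay exponentially, uniformly in $L$. Its entanglement levels have even multiplicity at every cut between rungs, and $\mathcal O_T=-1$. At large separation along either leg, $\mathcal O_P\to0$ and $|\mathcal O_S|=\frac14+O(\sqrt\varepsilon)$.*

*(b) Otherwise $\mathcal C$ is spontaneously broken. With the boundary field $-\varepsilon^4g(\tau_1^z+\tau_L^z)$, the physical ground state is unique and has gap at least $\varepsilon^4(g-\Gamma)$. Around every square beyond a fixed distance from the ends, some $\mathcal C$-odd observable has expectation at least 1/2. Its norm is at most 1, and its range is independent of $L$.*

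*Both statements persist if each $J_l$ is multiplied by its own factor in $[1-\eta,1+\eta]$.*

The window (4) is therefore sharp as $\varepsilon\to0$, and it contains $J_x=J_y$. The last statement establishes, in this regime, the stability against weak hopping disorder that was studied numerically in Ref. [3].

*Two dimensions.—* On the square lattice, dimerize every row as above. Keep the vertical link from $(i,j)$ to $(i,j+1)$ dynamical when $\lceil i/2\rceil+j$ is even, and otherwise freeze it pointing from A to B. The dynamical links form a square-octagon lattice, on which Eq. (2) holds and $\mathcal C$ is again an on-site symmetry.

We allow any finite set of squares together with their attached dimers. We also allow cylinders and tori on which two squares share at most one dimer.

**Theorem 2.** *Let $J_x=J_y=\varepsilon$, with each hopping modified by a factor in $[1-\eta,1+\eta]$. For $\varepsilon$ and $\eta$ below constants independent of size and shape, $H$ has a unique physical ground state, with gap at least $\varepsilon^4/32$. It is $\mathcal C$-invariant, and its entanglement levels have even multiplicity across every simple cut. On every path, in the bulk or along an edge, $\mathcal O_P=0$ and $|\mathcal O_S|\ge\frac14-O(\sqrt\varepsilon)$, up to terms exponentially small in the distance between the endpoints.*

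This answers the question of Ref. [2] affirmatively for these lattices. Unlike in the wider ladders of Ref. [4], the degeneracy is exact and parity order also vanishes on the inner legs.

*Kitaev duality.—* Consider any finite, connected, simple, bipartite trivalent graph, such as a periodic ladder or a honeycomb torus. Color its links by $\alpha(l)\in\{1,2,3\}$ so that all three colors meet at each site, and place a spin 1, $\mathbf L_v$, on each site. For a closed loop define $W=\prod_v e^{i\pi L_v^{\alpha_v}}$, where $\alpha_v$ is the color at $v$ that the loop does not use.

**Theorem 3.** *For arbitrary $J_l$, the restriction of $H$ to physical states of fixed $\mathcal C$ is unitarily equivalent to*

$$H_K=-\sum_{l=(v,w)}\xi_lJ_l\,L_v^{\alpha(l)}L_w^{\alpha(l)}\tag{5}$$

*on the subspace where $W=1$ for all loops. Here $\xi_l=1$ except on one chosen link, whose two signs give the two $\mathcal C$ sectors.*

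The closest earlier results map the spin-1 Kitaev chain [9] and a *quadrupolar* Kitaev model [10] to constrained spin-1/2 models. Fermionic matter is what produces the ordinary Kitaev coupling in Eq. (5).

In particular, the uniform QLL is a sector of the Kitaev ladder simulated in Ref. [11]. This suggests that the intermediate phases of Refs. [2] and [11] are dual to each other. The strong leg bonds of Ref. [11] are staggered, whereas ours are columnar, so the limit of Theorem 1 does not occur there.

*Realization.—* In the $s$-$p$ lattice of Ref. [2], each $J_l$ is set by the tunneling into the well that encodes the link. Our models require only a periodic modulation of this tunneling, with frozen links obtained by suppressing it. The price is a small gap, of order $J_x^4/J_s^3$. We have not estimated $\varepsilon_0$.

*Summary.—* Gauge-invariant hopping alone produces an SPT phase in spin-1/2 quantum link ladders, and the same hidden order in lattices of any width. On the dimerized ladder its boundaries are asymptotically given by Eq. (4). Whether this region connects to the uniform ladder without a gap closing remains open. By Theorem 3, this is equally a question about the spin-1 Kitaev ladder.

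---

# Supplementary Material

All constants below are independent of the size of the lattice.

## I. Effective Hamiltonian

### A. Unperturbed problem

Write $G_v=G^s_v+G^w_v$, where $G_v^w$ is the flux leaving $v$ through weak links. On the unconstrained Hilbert space define $\tilde H=H_0+\varepsilon V$, where $\varepsilon V$ is the weak hopping and

$$H_0=\sum_D\Big[1-h_D-\tfrac14\sum_{v\in D}(G^s_v)^2\Big]+\tfrac14\sum_v(G_v^w)^2 .$$

The two added terms cancel on physical states, where $\tilde H=H+\text{const}$. Each term of $\tilde H$ commutes with $\mathcal C$ and with every $G_v$.

A dimer $D$ has eight states. Two of them, $|\pm\rangle$, have $G^s=0$ at both ends and $h_D=\pm1$, with energies 0 and 2. The other six are annihilated by $h_D$ and have energy at least 1/2. We call them *blocked*.

The Hilbert space of a square is $\mathbb C^2\otimes\mathbb C^8$. On the first factor, $\tau^z_p=+1$ when one chosen link points clockwise, and $\tau_p^x$ reverses all four arrows. The second factor records the relative orientations. $H_0$ acts only on this factor, giving 0 for circulating arrows and at least 1/2 otherwise.

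We call the dimers and the $\mathbb C^8$ factors *hard cells*, and the pseudospins *soft cells*. Each hard cell has a unique vacuum. The projector $P$ onto all hard vacua has only physical states in its range.

### B. Fourth order

A process returning to the range of $P$ flips the four links of any square either all an even or all an odd number of times. Odd orders therefore vanish.

A diagonal process confined to one square depends only on $\tau_p^z$, so it is constant by $\mathcal C$ symmetry. This covers second order. Hence, up to a constant,

$$H_4=-PV(\mathcal GV)^3P,\qquad \mathcal G=(1-P)H_0^{-1}.$$

Intermediate states are physical, so a blocked dimer costs energy 1. A site with two incoming or two outgoing weak arrows blocks its dimer. We omit the hopping amplitudes until the end.

**Reversal of a square.** Each of the four sites gains and loses one fermion, contributing a factor 1/2. Interchanging the time order of two adjacent links exchanges $\Psi^\dagger$ and $\Psi$ on their common site, which reverses the sign.

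The 16 orderings that start with two adjacent links thus cancel in pairs. The other 8 start with two opposite links and exchange two fermions. Each has amplitude $-1/16$ and energy denominator $2\cdot4\cdot2$. Their contribution to $H_4$ is

$$+\frac{8}{16\cdot16}\,\tau^x_p=\frac{\tau^x_p}{32}.$$

**Two links flipped twice.** Let $e$ and $f$ belong to different squares $p$ and $q$. The amplitude can depend on the orientations only if $e$ and $f$ touch the two ends of a dimer $D=(v,w)$.

A hop across $e$ is possible for just one position of the fermion in $D$. So $h_e^2$ acts on $|\pm\rangle$ as a projector $\pi_e=[1\pm(n_v-n_w)]/2$. Set $\chi=1$ if $\pi_e=\pi_f$, and $\chi=-1$ otherwise. Then $\chi=1$ exactly when one end of $D$ is the head of its weak arrow and the other is the tail. Moreover,

$$\langle+|\pi_f|-\rangle\langle-|\pi_e|+\rangle=\frac\chi4,\qquad\langle+|\pi_e\pi_f|+\rangle=\frac{1+\chi}4 .$$

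A dimer touched by only one of the two links contributes a factor 1/2.

Suppose first that $e$ and $f$ share one dimer. The orderings $eeff$ and $ffee$ have amplitude $\chi/16$ and denominator $2\cdot2\cdot2$. The four interleaved orderings have amplitude $(1+\chi)/16$ and denominator $2\cdot3\cdot2$. The $\chi$-dependent part of $H_4$ is

$$-\frac\chi{16}\Big(\frac28+\frac4{12}\Big)=-\frac{7\chi}{192}.\tag{S1}$$

Suppose next that they share two dimers, as neighboring rungs do. Then $\chi$ is the same on both dimers, and all denominators are $2\cdot2\cdot2$. The orderings $eeff$ and $ffee$ each pass through $|{+-}\rangle$ or $|{-+}\rangle$ with amplitude $\chi/16$. Their passage through $|{--}\rangle$ does not depend on $\chi$. The interleaved orderings have amplitude $(1+\chi)^2/16$. This gives

$$-\frac\chi{16}\Big(\frac48+\frac88\Big)=-\frac{3\chi}{32}.\tag{S2}$$

As Theorem 3 requires, the coefficient 7/192 matches the Kitaev result of Ref. [12], and the ratio 18/7 of (S2) to (S1) matches Ref. [11].

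On the ladder, $\chi=\tau^z_p\tau^z_{p+1}$ for leg–leg and rung–rung pairs, and $\chi=-\tau^z_p\tau^z_{p+1}$ for leg–rung pairs. Restoring the amplitudes gives $\Gamma=r/32$ and

$$g=2\cdot\tfrac7{192}(1-2r)+\tfrac3{32}r^2,$$

which is Eq. (3).

On the square-octagon lattice only (S1) occurs. The four pairs at each dimer add up to $\pm\frac7{192}(1-r)^2\tau_p^z\tau_q^z$. At $r=1$, therefore, $H_4=\frac1{32}\sum_p\tau^x_p$.

### C. Local reduction

We use a circuit version of the local Schrieffer–Wolff transformation [13]. For a bounded cluster $Y$ of dimers and squares, let $P_Y$ project onto its hard vacua, and let $H_{0,Y}$ be its part of $H_0$. If the term of order $\varepsilon^n$ is $\sum_YV_Y$, put

$$S_Y=-H_{0,Y}^{-1}(1-P_Y)V_YP_Y-\mathrm{H.c.}$$

Then $V_Y+[H_0,S_Y]$ commutes with $P_Y$.

Conjugate by the gates $e^{\varepsilon^nS_Y}$, arranged in finitely many layers, successively for $n=1,\dots,4$. Each local term keeps a bounded support and is analytic in $\varepsilon$. Taylor's theorem gives

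$$U^\dagger\tilde HU=H_0+\sum_{n=1}^4\varepsilon^n\sum_YD_{n,Y}+\sum_YR_Y,$$

with $[D_{n,Y},P_Y]=0$ and $\|R_Y\|=O(\varepsilon^5)$. All gates and terms are even in the fermions and commute with $\mathcal C$ and the $G_v$.

Next we move $\mathcal C$ onto the soft cells. We have $\mathcal C=\prod_Dc_D\prod_p\tau^x_p$, where

$$c_D=\pm(\Psi_A-\Psi_A^\dagger)(\Psi_B+\Psi_B^\dagger)\sigma^x_D$$

and the sign is fixed by $c_D|+\rangle=|+\rangle$. Assign each dimer to an adjacent square $p$, and append to $U$ the gate that applies $c_D$ when $\tau^z_p=-1$. These gates commute with $H_0$ and all $P_Y$, and they act trivially on the range of $P$. They turn $\mathcal C$ into $\prod_p\tau^x_p$. The full circuit still maps the range of $P$ to physical states.

Define operators $\Lambda_{n,Y}$ on the soft cells by $D_{n,Y}P_Y=\Lambda_{n,Y}P_Y$. On a fixed lattice, $\sum\varepsilon^n\Lambda_{n,Y}$ is an effective Hamiltonian up to $O(\varepsilon^5)$. Any two such Hamiltonians are related, to this accuracy, by a unitary $1+O(\varepsilon)$. The one in Sec. I B is a scalar through third order, so the two agree through fourth order.

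With $B_Y=\sum_n\varepsilon^n(D_{n,Y}-\Lambda_{n,Y})$ we obtain the exact identity

$$U^\dagger\tilde HU=\text{const}+H_0+\varepsilon^4H_4+\sum_Y(B_Y+R_Y),\tag{S3}$$

where $B_YP_Y=0$, $\|B_Y\|=O(\varepsilon)$ and $\|R_Y\|=O(\varepsilon^5)$. Every term commutes with $\prod_p\tau^x_p$.

With hopping disorder, replace $1-h_D$ by $J_D(1-h_D)$ in $H_0$. The hard cells keep a gap of at least 1/4, and orders below four remain scalar. Each $\Lambda_{4,Y}$ changes by $O(\eta)$, which we absorb in $R_Y$. Equation (S3) then holds with $\|R_Y\|=\varepsilon^4\,O(\varepsilon+\eta)$.

## II. Stability with two energy scales

We adapt the Kirkwood–Thomas method [14,15]. The treatment of $B_Y$ follows the idea of relatively bounded perturbations [16].

Consider finitely many cells, each with a vacuum, and count fermion parity relative to that vacuum. Each hard cell has an even Hamiltonian that annihilates its vacuum and is at least 1/4 on the complement. The soft cells are fermion modes with

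$$H_{\rm soft}=\omega\sum_pf_p^\dagger f_p-\sum_{p,q}K_{pq}f^\dagger_pf_q,\qquad\sum_q|K_{pq}|\le\kappa=\omega-\delta,\tag{S4}$$

where $K$ is real symmetric and $0<\delta\le1/4$. If $K=0$, the soft cells may be spins instead. Let $H_*$ be the sum of the hard and soft Hamiltonians, and $\Omega$ its vacuum.

Let $\mathcal W=\sum_Y(B_Y+R_Y)$ be Hermitian, with even terms acting on at most $k$ cells. No geometric locality is assumed. Suppose that $B_Y$ annihilates all states whose hard cells in $Y$ are in the vacuum, and that for every cell $x$

$$\sum_{Y\ni x}\|B_Y\|\le\beta,\qquad\sum_{Y\ni x}\|R_Y\|\le\rho\,\delta .$$

**Lemma.** *There is $c_k>0$ such that, if $\beta+\rho\le c_k\delta/\omega$, then $H_*+\mathcal W$ has a unique ground state. It is not orthogonal to $\Omega$, and the gap is at least $\delta/2$.*

Note that $\beta$ may be much larger than $\delta$.

*Proof.* Decompose $u\perp\Omega$ as $\sum_Xu_X$, where $u_X$ has exactly the cells in $X$ excited. Let $\hat u_X=|u_X\rangle\langle\Omega_X|$ act on $X$, and let $\hat u=\sum_X\hat u_X$. Products of such operators with overlapping supports vanish, and the even ones commute with all others.

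If $X$ contains $m_X$ soft and $n_X$ hard cells, put $w_X=m_X\delta+n_X/4$. Define

$$|u|=\max_x\sum_{X\ni x}\|u_X\|,\qquad |u|_w=\max_x\sum_{X\ni x}w_X\|u_X\| .$$

For even $u$, $[H_*,\hat u]$ is the creation operator of $H_*u$, so it commutes with $\hat u$. Hence $e^{\hat u}\Omega$ is an eigenvector if

$$H_*u=F(u)\equiv-Qe^{-\hat u}\mathcal We^{\hat u}\Omega,\qquad Q=1-|\Omega\rangle\langle\Omega| .\tag{S5}$$

**Step 1: inverting $H_*$.** Let $a$ be the maximum of $\sum_{X\ni x}\|u_X\|$ over soft $x$. A hop that ends in a set containing a soft cell $x$ either moves another excitation or moves one onto $x$. The triangle inequality therefore gives

$$|H_*u|\ge\sum_{X\ni x}\big[m_X\omega+\tfrac14n_X-(m_X-1)\kappa\big]\|u_X\|-\kappa a=\sum_{X\ni x}(w_X+\kappa)\|u_X\|-\kappa a .$$

At the maximizing $x$ this yields $\delta a\le|H_*u|$. For hard $x$, the same estimate gives directly $|H_*u|\ge\sum_{X\ni x}w_X\|u_X\|$. Altogether,

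$$|u|_w\le(\omega/\delta)\,|H_*u| .\tag{S6}$$

**Step 2: bounding $F$.** Let $|u|_w\le\delta$. For every $x$,

$$\sum_{X\ni x}|X|\,\|u_X\|\le1,\qquad\sum_{X\ni x}n_X\|u_X\|\le4\delta .$$

Expand $F$ in the vectors $\frac1{j!}[\cdots[\mathcal W_Y,\hat u_{X_1}],\dots,\hat u_{X_j}]\Omega$, where $\mathcal W_Y$ is $B_Y$ or $R_Y$. Each such vector has these properties:

- It vanishes unless every $X_i$ meets $Y$.
- Its norm is at most $2^j\|\mathcal W_Y\|\prod_i\|u_{X_i}\|/j!$.
- It has at most $2^k$ components, each supported within $Y\cup\bigcup_iX_i$.
- For $B_Y$, it vanishes unless some $X_i$ contains a hard cell of $Y$.

At fixed $Y$, the sum over one $X_i$ costs at most $k$. It costs at most $4k\delta$ if $X_i$ must contain a hard cell of $Y$.

Now fix the cell $x$ in the norm $|F(u)|$. If $x\in Y$, the sum over $Y$ costs $\rho\delta$ or $\beta$. If $x\in X_i$, it costs $|X_i|\rho\delta$ or $|X_i|\beta$. The last bound improves to $n_{X_i}\beta$ when $X_i$ itself supplies the hard cell.

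Thus every $B$ term acquires a factor $\delta$. The sum over $j$ converges, and

$$|F(u)|\le C_k(\beta+\rho)\delta .$$

By (S6), for small $c_k$ the continuous map $H_*^{-1}F$ sends the ball of even vectors with $|u|_w\le\delta$ into itself. Brouwer's theorem gives a solution of (S5). Call its eigenvalue $E$.

**Step 3: the gap.** The operator $e^{-\hat u}(H_*+\mathcal W-E)e^{\hat u}$ annihilates $\Omega$. Its remaining eigenvalues are real and are those of $H_*+\mathcal L$ on $\Omega^\perp$, where

$$\mathcal L\phi=Qe^{-\hat u}[\mathcal W,\hat\phi]e^{\hat u}\Omega$$

and $\phi$ has arbitrary parity. Only terms with $Y\cap X\neq\emptyset$ act on $\phi_X$, so the counting of Step 2 gives

$$\sum_Z\|(\mathcal L\phi)_Z\|\le C_k'\sum_X\big[(\rho+\beta)\delta|X|+\beta n_X\big]\|\phi_X\|\le C_k''(\beta+\rho)\sum_Xw_X\|\phi_X\| .$$

On the other hand, for $\lambda\le\delta/2$,

$$\sum_Z\|((H_*-\lambda)\phi)_Z\|\ge\sum_X(w_X-\lambda)\|\phi_X\|\ge\tfrac12\sum_Xw_X\|\phi_X\| .$$

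For small $c_k$, no such $\lambda$ is an eigenvalue. Finally, $\langle\Omega|e^{\hat u}\Omega\rangle=1$. ∎

## III. Ground-state phases

### A. Gap inside the window

Let $\Gamma>g$. Introduce Jordan–Wigner Majorana operators [17]:

$$a_p=\Big(\prod_{q<p}\tau^x_q\Big)\tau_p^z,\qquad b_p=\Big(\prod_{q<p}\tau^x_q\Big)\tau^y_p .$$

Each term of (S3) commutes with $\prod_p\tau_p^x$, so it is a local even polynomial in them. Multiplying all $a_p,b_p$ by the matter parity makes them anticommute with the $\Psi_v$ and changes no term.

After the sign change $(a_p,b_p)\to(-1)^p(a_p,b_p)$,

$$H_4=i\sum_{p,q}a_pM_{pq}b_q,\qquad M=\Gamma-gN,$$

where $N$ is the shift matrix, $N_{p+1,p}=1$. Take the polar decomposition $M=O|M|$ and set $f=(O^Ta+ib)/2$. Then $H_4=2f^\dagger|M|f+\text{const}$.

The matrix $M^TM$ has nonpositive off-diagonal entries, diagonal entries at most $\Gamma^2+g^2$, and row sums at least $(\Gamma-g)^2$. Hence

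$$M^TM=(\Gamma+g)^2(1-T),$$

where $T$ has nonnegative entries and row sums at most $1-(\Gamma-g)^2/(\Gamma+g)^2$.

The power series of $1-\sqrt{1-z}$ has positive coefficients. Therefore $(\Gamma+g)-|M|$ has nonnegative entries and row sums at most $2g$. So $\varepsilon^4H_4$ has the form (S4), with

$$\omega=2\varepsilon^4(\Gamma+g),\qquad\delta=2\varepsilon^4(\Gamma-g).$$

The Neumann series bounds the absolute row and column sums of $O=M|M|^{-1}$ by $(\Gamma+g)/(\Gamma-g)$. Each $B_Y$ and $R_Y$ has bounded degree in the $a_p$. Rewriting it in the $f_p$ thus gives terms on boundedly many cells, and changes the strength per cell by a bounded factor. The hard coefficients of $B_Y$ still annihilate the hard vacuum.

The Lemma applies with $\beta=O(\varepsilon)$, $\rho=O(\varepsilon+\eta)$ and fixed $\delta/\omega$. So $\tilde H$ has a unique ground state, with gap at least $\varepsilon^4(\Gamma-g)$.

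Being unique, this state is an eigenvector of $\mathcal C$ and of each $G_v$. It overlaps the physical state $U\Omega$, so it is physical.

For Theorem 2, apply the Lemma directly to (S3), with $K=0$ and $\omega=\delta=\varepsilon^4/16$.

### B. Order parameters

For a finite-range lattice Hamiltonian with bounded terms and a unique gapped ground state, connected correlations of even local observables decay exponentially. The constants depend only on the range, the strength and the gap [18]. We apply this to $\tilde H$.

Since $\langle\sigma_i\rangle=0$ by $\mathcal C$ invariance, the Proposition gives $\mathcal O_P\to0$ and $\mathcal O_S+\langle S_k^2\rangle\langle S_j^2\rangle\to0$.

Resetting one dimer to $|+\rangle$ cannot lower the energy of $\tilde H$. It removes that dimer's share of $\langle H_0\rangle$ and changes $\varepsilon\langle V\rangle$ by $O(\varepsilon)$. So the dimer is excited with probability $O(\varepsilon)$.

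When the dimer containing site $i$ is in $|+\rangle$, there are two cases:

- If the path uses two weak links at $i$, Gauss' law gives $S_i^2=1$.
- If it uses the strong link, as it always does along a leg, $S_i^2$ averages to 1/2.

Thus $\langle S_i^2\rangle$ equals 1 or 1/2, up to $O(\sqrt\varepsilon)$. With the Proposition, this proves Theorems 1(a) and 2. ∎

### C. Symmetry breaking outside the window

Let $g>\Gamma$. Add two auxiliary spins, and write the boundary field as $-\varepsilon^4g(\tau_0^z\tau^z_1+\tau_L^z\tau^z_{L+1})$. Conjugation by $U$ changes it only by local terms of order $\varepsilon^5$.

All terms now commute with $\tau_0^z$, $\tau^z_{L+1}$ and $\prod_{p=0}^{L+1}\tau_p^x$. They are therefore even polynomials in the Majoranas $b_0,a_1,\dots,b_L,a_{L+1}$, and they involve neither $a_0$ nor $b_{L+1}$.

After relabeling, the quadratic part is that of Sec. III A with $\Gamma$ and $g$ interchanged. The Lemma gives a unique ground state in the sector $\tau^z_0=1$, with gap at least $\varepsilon^4(g-\Gamma)$.

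The quadratic vacuum has $\tau^z_0\tau^z_{L+1}=1$ at $\Gamma=0$, and hence for all $\Gamma<g$ by continuity. The ground state overlaps this vacuum, so it has $\tau_{L+1}^z=1$ and is physical.

The same gap bound holds if we first scale all $B_Y,R_Y$ to zero and then scale $\Gamma$ to zero. This is a path of finite-range Hamiltonians, $\mathcal C$-symmetric away from the ends. It terminates in a product state with $\tau_p^z=1$ for all $p$.

We now use the spectral flow [19]. Along a uniformly gapped finite-range path, the ground states are related by a unitary $\mathcal V$. For local $A$, the operator $\mathcal VA\mathcal V^\dagger$ can be truncated to a size-independent range with any prescribed accuracy. Its dependence on distant terms of the path tends to zero with their distance. The flow commutes with any symmetry of the path.

The operator $\mathcal V\tau^z_p\mathcal V^\dagger$ has expectation 1. For $p$ far from the ends, we may build $\mathcal V$ from the path without boundary fields and then truncate, with total error below 1/2. The result is local, $\mathcal C$-odd and of norm at most 1. Undoing the finite-depth circuit $U$ preserves these properties, which proves Theorem 1(b). ∎

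## IV. Kitaev duality

**Gauge side.** Let $\mathcal K$ be the space on which all $G_v$ are even. There the arrows are arbitrary and determine every $n_v$. With $\gamma_v=\Psi_v+\Psi_v^\dagger$, define on $\mathcal K$

$$A_l=(\sigma^+_{vw}-\sigma^+_{wv})\gamma_v\gamma_w,\qquad Z_{v,\alpha}=\prod_{w:\ \alpha(v,w)\ne\alpha}\sigma^z_{vw}.$$

These are Hermitian involutions with the following relations:

1. $A_l$ and $A_{l'}$ anticommute exactly when $l$ and $l'$ are distinct and adjacent.
2. $A_l$ and $Z_{v,\alpha}$ anticommute exactly when $l\ni v$ and $\alpha(l)\neq\alpha$.
3. The $Z$'s commute, and $Z_{v,1}Z_{v,2}Z_{v,3}=1$.
4. $\prod_vZ_{v,\alpha_v}=1$ on every loop, because loops have even length.

A state of $\mathcal K$ is physical when no site is a source or a sink. Equivalently, no site has $Z_{v,1}=Z_{v,2}=Z_{v,3}=1$. On physical states the compression of $A_l$ is $h_l$, because its other terms change some $G_v$ by $\pm2$.

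Both $\mathcal C$ and $\prod_lA_l$ commute with all $A_l$ and anticommute with all $\sigma^z_l$. These operators generate the full operator algebra of $\mathcal K$, so $\prod_lA_l\propto\mathcal C$.

**Spin side.** As in Ref. [20], represent each spin 1 as the triplet of two qubits, $\mathbf L=(\mathbf s+\tilde{\mathbf s})/2$. Put

$$A'_l=\xi_l\,s_v^{\alpha(l)}s_w^{\alpha(l)},\qquad Z'_{v,\alpha}=-s_v^\alpha\tilde s_v^\alpha .$$

These obey relations 1–3. The loop products commute with all of them, so we may impose relation 4.

The singlet is the state with all three $Z'_{v,\alpha}=1$. On triplets, $Z'_{v,\alpha}=e^{i\pi L_v^\alpha}$ and the compression of $s^\alpha$ is $L^\alpha$. The product $\prod_lA_l'$ is a scalar, since each site contributes $s^1s^2s^3$ in some order.

**Equivalence.** A list of $Z$ eigenvalues comes from an arrow configuration exactly when it satisfies relations 3 and 4. It then fixes the arrows up to a global reversal. So these lists label an orthonormal basis both in a $\mathcal C$ sector of $\mathcal K$ and on the spin side.

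Choose basis vectors $|0\rangle$ and $|0'\rangle$ with the same list. For every set $S$ of links, map

$$\prod_{l\in S}A_l|0\rangle\longmapsto\prod_{l\in S}A'_l|0'\rangle,$$

with the same order of factors on both sides. Every list is reached, and only by one set $S$ and its complement. The map is therefore well defined if the scalars $\prod_lA_l$ and $\prod_lA'_l$ agree. By relation 1 their squares agree, so the sign of a single $\xi_l$ makes them equal. Opposite $\mathcal C$ sectors need opposite signs.

The map is unitary and intertwines all generators. It sends physical states to triplet states with $W=1$, and $h_l$ to $\xi_lL_v^{\alpha(l)}L_w^{\alpha(l)}$. This proves Theorem 3. ∎
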